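\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\px}{\mathsf{x}}
\newcommand{\ps}{\mathsf{s}}
\newcommand{\pf}{\mathsf{f}}
\newcommand{\pg}{\mathsf{g}}
\newcommand{\pq}{\mathsf{q}}
\newcommand{\edge}{\mathbf{e}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\sos}{sos}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Tur\'an Exponents Certified by Sums of Squares]{The Tur\'an Exponents Certified by\\ Symmetric Sums of Squares}
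\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the order of magnitude of the upper bound that sums of squares of a fixed degree give for an arbitrary Tur\'an problem over a $k$-subset hypercube. For every finite family of forbidden hypergraphs and every degree, this bound is $\Theta(n^\gamma)$, where $\gamma$ is the rational optimum of an explicit max-plus program that does not involve $n$. When certificates may also assume that no extension count exceeds its size in a random graph, we characterize the provable exponents combinatorially, by repeated doubling of an edge.

It follows that no fixed degree, and hence no fixed set of flags, improves the classical exponents for complete bipartite graphs, even cycles, the cube, or complete $k$-partite $k$-graphs, and that none proves the Conlon--Lee conjecture. Without the extra assumption, the method can miss the truth by a power of $n$. For the path with three edges, whose Tur\'an number is linear, every degree $d\geq 2$ gives $\Theta(n^{3/2})$.
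\end{abstract}

\maketitle

\section{Introduction}

A Tur\'an problem asks for the largest number $\ex(n,\cF)$ of edges in a $k$-uniform hypergraph, or \emph{$k$-graph}, on $n$ vertices that contains no member of a family $\cF$. When this number has order $n^k$, many of the best upper bounds are sums of squares (sos) found with Razborov's flag algebras \cite{Raz07}. When it is $o(n^k)$, flag algebras only report that the limiting density is zero, and the real question is the exponent of $n$. To our knowledge, this exponent is still unknown for graphs as small as $K_{4,4}$, the cycle $C_8$ and the cube $Q_3$, where the exponents in the upper bounds have stood for over fifty years \cite{FS13,JS24}.

Raymond, Saunderson, Singh and Thomas \cite{RSST} brought such problems within reach of flags by working at finite $n$. They showed that symmetric sos certificates of a fixed degree can be written with flags of bounded size, and can be found by a semidefinite program whose size is independent of $n$. As an application, they recovered the bound $\ex(n,C_4)=O(n^{3/2})$. One may hope that a larger certificate would lower one of the classical exponents. In this paper, we find exactly which exponents these certificates can prove.

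We need some notation to say more. Fix $k\geq2$ and a finite family $\cF$ of $k$-graphs, each with at least two edges and no isolated vertices. Let $\RR[\px]$ have one variable $\px_e$ for each $k$-subset $e$ of $[n]$. For a $k$-graph $H$ with vertices in $[n]$, put $\px_H:=\prod_{e\in E(H)}\px_e$. Let $\cI$ be the ideal generated by all $\px_e^2-\px_e$ and by the monomials $\px_H$ for which $H$ is a copy of a member of $\cF$. Its variety is the set of $\cF$-free $k$-graphs on $[n]$, and $\ps:=\sum_e\px_e$ counts their edges. A polynomial is \emph{$d$-sos} if it is congruent modulo $\cI$ to a sum of squares of polynomials of degree at most $d$. The best bound on $\ex(n,\cF)$ available in degree $d$ is
\[
\sos_d(n,\cF):=\inf\{\lambda\in\RR:\ \lambda-\ps\text{ is $d$-sos}\}.
\]
The coefficients of a certificate may depend on $n$ in any way. A flag sos in the sense of \cite{RSST}, with flags on at most $f$ vertices, is $\binom fk$-sos.

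The limitations of sos for graph inequalities have mostly been studied in the dense limit. Hatami and Norine \cite{HN11} showed that some valid density inequalities have no sos proof, and small examples were found in \cite{BRST20}. The closest work to ours is that of Blekherman, Raymond, Singh and Thomas \cite{BRST22}. They proved that, in the dense limit, the tropicalization of the degree $d$ relaxation is a convex cone cut out by the $2\times2$ minors of a moment matrix. We take from their paper, and from \cite{Yu15,AGS20}, the principle that these minors govern the tropicalization once they can all be made strict. In the dense limit, two copies of a flag never overlap outside their labels. In sparse problems, the whole bound comes from such overlaps. They turn each minor into a disjunction, and our perturbation has to make every branch of it strict at once.

\subsection{Our results}
The first result applies to all Tur\'an problems. We define a finite max-plus program whose unknowns are the exponents $y(H)$ in the subgraph counts $n^{y(H)}$. Apart from normalizations and the forbidden subgraphs, its only constraints are Cauchy--Schwarz inequalities between two unsigned counts. Its optimum $\gamma_d(\cF)$ is rational and computable. We prove in Theorem~\ref{thm:main} that, for every $\cF$ and every $d\geq1$,
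\[
\sos_d(n,\cF)=\Theta\bigl(n^{\gamma_d(\cF)}\bigr).
\]
Thus the cancellations between flags, which are what make the semidefinite method strong in dense problems, never affect the order of magnitude.

Proofs in extremal graph theory often begin by passing to an almost regular subgraph \cite{ES70}. We therefore also study a stronger system, in which a certificate may assume that degrees, codegrees and all other extension counts are bounded as in a random $k$-graph of density $n^{-\alpha}$. Our second result, Theorem~\ref{thm:doubling}, is a dichotomy for this system. If a member of $\cF$ is a subgraph of a $k$-graph obtained from one edge by repeated doubling along \emph{closed} sets, then some fixed degree proves the bound $O(n^{k-\alpha-\varepsilon})$. Otherwise, no fixed degree proves $o(n^{k-\alpha})$.

This criterion is easy to apply, and it returns the classical exponents exactly. In each row below, no certificate of fixed degree proves a bound $o(n^{k-\alpha})$, with or without the regularity assumptions (Corollary~\ref{cor:barriers}).

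\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|}
\hline
Forbidden & $k-\alpha$ & $\ex=O(n^{k-\alpha})$ by\\
\hline
$K_{s,t}$, $2\leq s\leq t$ & $2-\frac1s$ & \cite{KST54}\\
$K_{s_1,\dots,s_k}$, $2\leq s_1\leq\dots\leq s_k$ & $k-\frac1{s_1\cdots s_{k-1}}$ & \cite{Erd64}\\
$C_{2\ell}$, or all cycles of length at most $2\ell+1$ & $1+\frac1\ell$ & \cite{BS74}\\
the cube $Q_3$ & $\frac85$ & \cite{ES70}\\
the $1$-subdivision of $K_t$, $t\geq3$ & $\frac32-\frac1{4t-6}$ & \cite{Jan19}\\
\hline
\end{tabular}
\end{center}

\noindent Matching constructions are known only in special cases, such as $K_{s,t}$ with $t$ exponentially large in $s$ \cite{Buk24}, cycles with $\ell\in\{2,3,5\}$ \cite{FS13}, and very recently $K_{2,2,2}$ \cite{Men26}. Our result holds in all cases. In particular, sums of squares of fixed degree cannot refute the conjectured tightness of the K\H ov\'ari--S\'os--Tur\'an bound, or the girth conjecture of Erd\H os.

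Finally, we show that the method fails on true statements. No fixed degree proves the theorem of Sudakov and Tomon \cite{ST20} on $K_{r,r}$-free bipartite graphs, or the stronger conjecture of Conlon and Lee \cite{CL21}, even under the regularity assumptions (Corollary~\ref{cor:CL}). Without these assumptions, the loss can be a power of $n$. If $P_3$ is the path with three edges, then $\ex(n,P_3)\leq n$, while $\sos_d(n,P_3)=\Theta(n^{3/2})$ for every $d\geq2$ (Theorem~\ref{thm:path}).

\subsection{Organization of the paper}
Section~\ref{sec:prelim} sets up duality and the reduction to flags. In Section~\ref{sec:tropical}, we define the max-plus program and prove Theorem~\ref{thm:main}. The perturbation used in this proof is constructed in Appendix~\ref{app:weights}. Section~\ref{sec:doubling} contains the doubling criterion, which we apply to the classical problems in Section~\ref{sec:examples}. The path is treated in Section~\ref{sec:path}, and Section~\ref{sec:discussion} discusses the scope of the results.

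\section{Sums of squares certificates for Tur\'an problems}\label{sec:prelim}

\subsection{Preliminaries}
Our $k$-graphs may have isolated vertices, and subgraphs need not be induced. We write $v(H)$ and $e(H)$ for the numbers of vertices and edges of $H$, and $H[U]$ for the subgraph induced on $U$. The $k$-graph consisting of one edge is $\edge$. The union $B\cup C$ has vertex set $V(B)\cup V(C)$ and edge set $E(B)\cup E(C)$. For $T\subseteq V(B)$, the \emph{double} $B\sqcup_TB$ is the union of two copies of $B$ that agree on $T$ and are otherwise disjoint. It has $2v(B)-|T|$ vertices and $2e(B)-e(B[T])$ edges. For example, $B\sqcup_{V(B)}B=B$. Throughout, $n$ is large compared with all other parameters.

The monomials $\px_H$ given by $\cF$-free edge sets form a basis of $\RR[\px]/\cI$. Let $A_{2d}$ be the span of those of degree at most $2d$. A \emph{pseudo-expectation of degree $d$} is an $\fS_n$-invariant linear functional $L$ on $A_{2d}$ such that $L(1)=1$ and $L(\pf^2)\geq0$ whenever $\deg\pf\leq d$. Its \emph{moments} $m(H):=L(\px_H)$ depend only on the isomorphism type of $H$ and ignore isolated vertices. Clearly $\sos_d(n,\cF)\geq L(\ps)$.

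For a finite $\fS_n$-invariant set $\cQ$ of polynomials, let $\cC_d(\cQ)\subseteq\RR[\px]/\cI$ be the cone of all $\sigma_0+\sum_{\pq\in\cQ}\sigma_\pq\pq$ in which $\sigma_0$ and every $\sigma_\pq$ are $d$-sos.

\begin{lemma}\label{lem:duality}
Every pseudo-expectation of degree $d$ has $|m(H)|\leq1$ for $e(H)\leq 2d$. If $\lambda-\ps\notin\cC_d(\cQ)$, then some pseudo-expectation $L$ of degree $d$ is non-negative on $\cC_d(\cQ)\cap A_{2d}$ and has $L(\ps)\geq\lambda$.
\end{lemma}

\begin{proof}
Write $H=B\cup C$ with $e(B),e(C)\leq d$. Then
\[
2\pm2\px_H\equiv(\px_B\pm\px_C)^2+(1-\px_B)^2+(1-\px_C)^2\mod\cI.
\]
This gives the first claim, and shows that $1$ is an interior point of $\cC_d(\cQ)\cap A_{2d}$ in $A_{2d}$. Choose a non-zero functional $L$ that is non-negative on this cone and has $L(\lambda-\ps)\leq0$. Then $L(1)>0$. Normalize $L$ and average it over $\fS_n$.
\end{proof}

If $L$ is defined on all of $\RR[\px]/\cI$, we say that it \emph{satisfies} $\pq\geq0$ when $L(\pq\pf^2)\geq0$ for all $\pf$ of degree at most $d$. A pseudo-expectation that satisfies every inequality in $\cQ$ is non-negative on $\cC_d(\cQ)$.

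\subsection{Symmetry-reduction via flags}
An \emph{$S$-flag} is a $k$-graph $B$ with $S\subseteq V(B)$. It is \emph{reduced} if every vertex outside $S$ lies in an edge. Isomorphisms of $S$-flags fix $S$ pointwise. For $S\subseteq[n]$, put
\[
\pg_B^S:=\sum_\psi\px_{\psi(B)},
\]
where $\psi$ runs over the injections $V(B)\to[n]$ that fix $S$ pointwise. We omit $S$ when it is clear. Let $\cB_{S,d}$ contain one representative of each isomorphism class of reduced $S$-flags with at most $d$ edges.

The next lemma is a form of the reduction in \cite{RSST}. We include a short proof.

\begin{lemma}\label{lem:reduction}
Let $R\subseteq[n]$, and let $Q$ be a quadratic form on the square-free polynomials of degree at most $d$ that is invariant under all permutations fixing $R$ pointwise. Suppose that $Q$ is non-negative on the span of $\{\pg_B^S:B\in\cB_{S,d}\}$ whenever $R\subseteq S\subseteq[n]$ and $|S|\leq|R|+kd$. Then $Q$ is positive semidefinite.
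\end{lemma}

\begin{proof}
Make the monomials orthonormal, and let $P$ be the orthogonal projection onto the sum of the negative eigenspaces of $Q$. It commutes with the permutations fixing $R$ pointwise. If $P\neq0$, then $P\px_H\neq0$ for some $H$ with at most $d$ edges and no isolated vertices, and $Q(P\px_H)<0$. This polynomial is invariant under every permutation that fixes $S:=R\cup V(H)$ pointwise. It is therefore a combination of orbit sums, which are multiples of the $\pg_B^S$. This contradicts the hypothesis.
\end{proof}

Let $B$ and $C$ be $S$-flags, taken disjoint outside $S$. For a partial matching $\mu$ between $V(B)\setminus S$ and $V(C)\setminus S$, let $B\cup_\mu C$ be their union after matched vertices are identified. Sorting pairs of injections by their overlap gives
\begin{equation}\label{eq:product}
n^{|S|}L(\pg_B\pg_C)=\sum_\mu\xi_\mu\,n^{v(B\cup_\mu C)}\,m(B\cup_\mu C),\qquad\tfrac12\leq\xi_\mu\leq1.
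\end{equation}
Here $\xi_\mu$ is the ratio of a falling factorial to the corresponding power of $n$. When $C$ is a copy of $B$, every double $B\sqcup_TB$ with $T\supseteq S$ occurs in this sum.

\section{The tropical program}\label{sec:tropical}

\subsection{The program and its optimum}
In the following definition, $n^{y(H)}$ should be thought of as the number of copies of $H$.

\begin{definition}\label{def:tropical}
A \emph{tropical solution of level $d$} is an isomorphism-invariant function $y$, from $k$-graphs with at most $2d$ edges to $\RR\cup\{-\infty\}$, with the following properties.
\begin{enumerate}
\item[(T1)] $y(\varnothing)=0$, and adding an isolated vertex increases $y$ by $1$.
\item[(T2)] $y(H)=-\infty$ if $H$ contains a member of $\cF$.
\item[(T3)] If $e(B),e(C)\leq d$ and $S=V(B)\cap V(C)$, then
\[
2y(B\cup C)\leq Y(B,S)+Y(C,S),\quad\text{where}\quad Y(B,S):=\max_{S\subseteq T\subseteq V(B)}y(B\sqcup_TB).
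\]
\end{enumerate}
Let $\gamma_d(\cF)$ be the supremum of $y(\edge)$ over these solutions.
\end{definition}

By (T1), deleting an isolated vertex of $B\cup C$ lowers both sides of (T3) by $2$. We may therefore assume in (T3) that $B\cup C$ has no isolated vertices, so the program has finitely many unknowns and constraints. Taking $B=\edge$ and $C$ edgeless on the same vertices shows that $y(\edge)\leq k$.

\begin{example}\label{ex:C4}
Let $k=2$, $\cF=\{C_4\}$ and $d=2$. Take $B=\edge$, and let $C$ be one of its endpoints. Then (T3) reads $2y(\edge)\leq\max\{y(K_{1,2}),y(\edge)\}+1$. Next take $B=K_{1,2}$, and let $C$ consist of its two leaves. Then
\[
2y(K_{1,2})\leq\max\{y(C_4),y(K_{1,2})\}+2.
\]
Since $y(C_4)=-\infty$, we get $y(K_{1,2})\leq2$, and hence $\gamma_2(C_4)\leq3/2$. This is the exponent of the certificate in \cite[Section~5.1]{RSST}.
\end{example}

\begin{theorem}\label{thm:main}
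For every $\cF$ and every $d\geq1$, the supremum $\gamma_d(\cF)$ is attained, rational and computable, and
\[
\sos_d(n,\cF)=\Theta\bigl(n^{\gamma_d(\cF)}\bigr).
\]
\end{theorem}

The two bounds are proved in the next two subsections.

\subsection{From pseudo-expectations to tropical solutions}
Moments of degree above $d$ may be negative, so we work with absolute values. Given moments $m$, put
\[
N(H):=n^{v(H)}|m(H)|.
\]

\begin{lemma}\label{lem:necessary}
For every pseudo-expectation of degree $d$, the function $\log_nN$ satisfies \textup{(T1)} and \textup{(T2)}. It satisfies \textup{(T3)} up to an additive error $c/\log n$, where $c$ depends only on $k$ and $d$.
\end{lemma}

\begin{proof}
Only (T3) needs proof. Let $N^*(B,S):=\max_{T\supseteq S}N(B\sqcup_TB)$. We show that
\begin{equation}\label{eq:approx}
N(B\cup C)^2\leq c\,N^*(B,S)\,N^*(C,S)
\end{equation}
whenever $B$ and $C$ each have at most $d$ edges and at most $2kd$ vertices. We use downward induction on $|S|$, and let the constant grow at each of the at most $2kd+1$ steps.

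If $\mu\neq\varnothing$, then the two parts of $B\cup_\mu C$ share a set strictly larger than $S$. Enlarging $S$ cannot increase $N^*(B,S)$, so induction bounds $N(B\cup_\mu C)^2$ by the right-hand side of \eqref{eq:approx}. In the same way, $N(B\cup_\mu B)=O(N^*(B,S))$ for $\mu\neq\varnothing$. This also holds for $\mu=\varnothing$, which gives $B\sqcup_SB$. By \eqref{eq:product},
\[
n^{|S|}L(\pg_B^2)=O(N^*(B,S)),
\]
and likewise for $C$. The inequality $L(\pg_B\pg_C)^2\leq L(\pg_B^2)L(\pg_C^2)$ now shows that the left-hand side of \eqref{eq:product} is $O\bigl(\sqrt{N^*(B,S)N^*(C,S)}\bigr)$ in absolute value. All terms on the right with $\mu\neq\varnothing$ obey the same bound. So does the remaining term, whose absolute value is at least $\frac12N(B\cup C)$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Consider the functions with $y(\edge)>-\infty$ that satisfy (T1), (T2), and (T3) up to an error $t\geq0$. Specify which unknowns are finite. For each instance of (T3) with a finite left-hand side, specify also a set $T$ in each of the two maxima. This expresses our set of functions as a finite union of polyhedra
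\[
P_j(t)=\{y:\ A_jy\leq b_j+t\mathbf 1\},
\]
where $A_j$ and $b_j$ are integral and independent of $t$.

If $P_j(0)$ is empty, then so is $P_j(t)$ for all small $t$, by Farkas' lemma. Not all $P_j(0)$ are empty, as we see by applying Lemma~\ref{lem:necessary} to the uniform distribution on $k$-graphs with one edge. Since $y(\edge)\leq k$ on each $P_j(0)$, the number $\gamma_d(\cF)$ is the largest of finitely many finite optima of rational linear programs. Moreover, an optimal dual solution for a non-empty $P_j(0)$ shows that $y(\edge)\leq\gamma_d(\cF)+O(t)$ on $P_j(t)$.

Taking $t=c/\log n$ in Lemma~\ref{lem:necessary}, we find that every pseudo-expectation of degree $d$ has $L(\ps)\leq N(\edge)=O(n^{\gamma_d(\cF)})$. Lemma~\ref{lem:duality} with $\cQ=\varnothing$ finishes the proof.
\end{proof}

\subsection{From tropical solutions to pseudo-expectations}
The obvious candidate for the moments is $n^{y(H)-v(H)}$. It controls the $2\times2$ minors only up to constants, which does not imply positive semidefiniteness. We correct it by factors independent of $n$ that make different flags almost orthogonal. These factors come from the following lemma, proved in Appendix~\ref{app:weights}.

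\begin{lemma}\label{lem:weights}
For every $d\geq1$, there are $\eta>0$ and a real isomorphism-invariant function $\varphi_d$ on $k$-graphs with the following properties. The function ignores isolated vertices, and $\varphi_d(\varnothing)=0$. If $B$ and $C$ have at most $d$ edges each, and are non-isomorphic reduced $S$-flags for $S=V(B)\cap V(C)$, then
\[
2\varphi_d(B\cup C)+\eta\leq\varphi_d(B\sqcup_TB)+\varphi_d(C\sqcup_{T'}C)
\]
for \emph{all} $S\subseteq T\subseteq V(B)$ and $S\subseteq T'\subseteq V(C)$.
\end{lemma}

Let $y$ be a tropical solution of level $d$, extended by $-\infty$ wherever it is not defined. For a constant $M>0$, put
\begin{equation}\label{eq:moments}
m(H):=n^{y(H)-v(H)}\exp(M\varphi_d(H)).
\end{equation}
By (T1) and (T2), these numbers are the moments of an $\fS_n$-invariant functional $L$ on $\RR[\px]/\cI$ with $L(1)=1$. They are non-negative. For $B$ and $C$ as in Lemma~\ref{lem:weights}, choose $T$ and $T'$ attaining the maxima in (T3). Then
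\begin{equation}\label{eq:strict}
N(B\cup C)^2\leq\exp(-M\eta)\,N(B\sqcup_TB)\,N(C\sqcup_{T'}C).
\end{equation}

\begin{lemma}\label{lem:dominance}
Fix $r$, and let $M$ be large in terms of $k$, $d$ and $r$. For $S\subseteq[n]$ with $|S|\leq r$, let $G$ be the matrix with entries $G_{BC}=L(\pg_B\pg_C)$ for $B,C\in\cB_{S,d}$, and let $\Delta$ be its diagonal part. Then
\[
\tfrac12\Delta\preceq G\preceq\tfrac32\Delta.
\]
\end{lemma}

\begin{proof}
Let $B\neq C$, and consider a term $B\cup_\mu C$ of \eqref{eq:product}. Its two parts share a set $S_\mu\supseteq S$. They are reduced $S_\mu$-flags, and they are not isomorphic, because an isomorphism fixing $S_\mu$ would fix $S$. So \eqref{eq:strict} applies, with sets $T,T'\supseteq S_\mu$.

The double $B\sqcup_TB$ occurs in the expansion \eqref{eq:product} of $G_{BB}$, all of whose terms are non-negative. Hence $N(B\sqcup_TB)\leq2n^{|S|}G_{BB}$, and similarly for $C$. Summing over $\mu$ gives
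\[
0\leq G_{BC}\leq c\exp(-M\eta/2)\sqrt{G_{BB}G_{CC}},
\]
where $c$ depends only on $k$ and $d$. In particular, a row with a zero diagonal entry vanishes. Scale the other rows and columns to have diagonal entries $1$. For large $M$, the off-diagonal entries in each row then sum to at most $\frac12$, so all eigenvalues lie in $[\frac12,\frac32]$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Take $y$ with $y(\edge)=\gamma_d(\cF)$, and fix $M$ as in Lemma~\ref{lem:dominance} with $r=kd$. By Lemma~\ref{lem:reduction}, the functional $L$ is a pseudo-expectation of degree $d$. It has $L(\ps)=\binom nkm(\edge)=\Omega(n^{\gamma_d(\cF)})$.
\end{proof}

\subsection{Additional inequalities}
The same functional satisfies further inequalities whenever $y$ satisfies their tropical versions.

\begin{proposition}\label{prop:extra}
Let $y$ be defined on all $k$-graphs and be a tropical solution of every level, with $\gamma:=y(\edge)>0$. For every $d$, there is a constant $\kappa_0$ such that, for $\kappa\geq\kappa_0$ and large $n$, a single pseudo-expectation $L$ of degree $d$ has both of the following properties.
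\begin{enumerate}
\item Let $R\subseteq[n]$, let $J$ be an $R$-flag with at most $d$ vertices, and let $\beta\geq0$. Suppose that $y(H\cup J)\leq y(H)+\beta$ for every $H$ with $R\subseteq V(H)$, however $H$ meets the rest of $J$. Then $L$ satisfies $\kappa n^\beta-\pg_J^R\geq0$.
\item Suppose that adding a disjoint edge always increases $y$ by at least $\gamma$. Then $L$ satisfies $\ps-n^\gamma/\kappa\geq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Define $L$ by \eqref{eq:moments} with $\varphi_{d+1}$ in place of $\varphi_d$, and with $M$ large. Then \eqref{eq:strict} holds for flags with at most $d+1$ edges. By Lemma~\ref{lem:reduction}, it suffices to test each inequality on the flags in $\cB_{S,d}$ for $|S|\leq(k+1)d$. Let $G$ and $\Delta$ be as in Lemma~\ref{lem:dominance}, whose conclusion still holds.

(1) Let $H$ have at most $2d$ edges. By adding and deleting isolated vertices, assume that $R\subseteq V(H)$ and $v(H)\leq 2kd+d$. Sort the injections that define $\pg_J^R$ by how they meet $V(H)$. There are boundedly many patterns, and each contributes at most
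\[
n^{v(H\cup J)-v(H)}m(H\cup J)=O(n^\beta m(H))
\]
to $L(\pg_J^R\px_H)$. So for $S\supseteq R$, the matrix $G^J_{BC}:=L(\pg_J^R\pg_B\pg_C)$ satisfies $0\leq G^J_{BC}\leq c_1n^\beta G_{BC}$ for a constant $c_1$. If $|u|$ is the entrywise absolute value of a vector $u$, then
\[
u^\top G^Ju\leq c_1n^\beta\,|u|^\top G\,|u|\leq\tfrac32c_1n^\beta\,u^\top\Delta u\leq3c_1n^\beta\,u^\top Gu.
\]

(2) Put $G'_{BC}:=L(\ps\,\pg_B\pg_C)$. This is a sum over a copy of $B$, a copy of $C$ and an edge $e$. The terms in which $e$ is disjoint from everything else give $G'_{BB}\geq c_2n^\gamma G_{BB}$ for a constant $c_2>0$.

Now let $B\neq C$. The terms in which $e$ is an edge of one of the two copies contribute at most $2d\,G_{BC}=o\bigl(\sqrt{G'_{BB}G'_{CC}}\bigr)$. Every other overlap pattern is a union $B'\cup C'$, where $B'=B\cup e$ and $C'=C\cup e$. These are reduced flags over their common vertex set, which contains $S\cup e$. An isomorphism between them would fix $e$ and restrict to an isomorphism of the $S$-flags $B$ and $C$. Hence \eqref{eq:strict} applies to $B'$ and $C'$, and the doubles it produces are overlap patterns of $G'_{BB}$ and $G'_{CC}$. As in Lemma~\ref{lem:dominance}, for $M$ and then $n$ large, $G'$ dominates half of its diagonal part. Therefore
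\[
G'\succeq\tfrac12c_2n^\gamma\Delta\succeq\tfrac13c_2n^\gamma G.\qedhere
\]
\end{proof}

\section{Regularity and doubling}\label{sec:doubling}

In this section, we solve the tropical program in the presence of regularity constraints. Fix $0<\alpha<k-1$. For a $k$-graph $H$ and $U\subseteq V(H)$, put
\[
\delta(H):=v(H)-\alpha e(H),\qquad\delta_H(U):=\delta(H[U]).
\]
A random $k$-graph of density $n^{-\alpha}$ has $\Theta(n^{\delta(H)})$ copies of $H$ in expectation. The function $\delta_H$ is submodular. This function, and the closed sets and dimensions derived from it below, are standard tools from the work of Shelah and Spencer \cite{SS88}, Hrushovski \cite{Hru93}, and Baldwin and Shi \cite{BS96}.

\begin{definition}
For an $R$-flag $J$, let
\[
\beta(J,R):=\max_{R\subseteq T\subseteq V(J)}\bigl(\delta(J)-\delta_J(T)\bigr).
\]
For $\kappa\geq1$, let $\cQ_d^{\alpha,\kappa}$ consist of the polynomials $\kappa n^{\beta(J,R)}-\pg_J^R$, for all $R\subseteq[n]$ and all $R$-flags $J$ with at most $d$ vertices. We call these the \emph{regularity constraints}, and put
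\[
\sos_d^{\alpha,\kappa}(n,\cF):=\inf\{\lambda:\ \lambda-\ps\in\cC_d(\cQ_d^{\alpha,\kappa})\}.
\]
\end{definition}

The exponent $\beta(J,R)$ is the natural one for the largest number of extensions of $R$ to $J$ in a random $k$-graph; compare \cite{Spe90}. For $J=\edge$, the constraints bound the number of edges by $O(n^{k-\alpha})$ and the degrees by $O(n^{k-1-\alpha})$. The question is whether forbidding $\cF$ allows a certificate to do better than $n^{k-\alpha}$.

\begin{definition}
A set $S\subseteq V(H)$ is \emph{closed} in $H$ if $\delta_H(U)>\delta_H(S)$ for all $U\supsetneq S$. Let $\cD_\alpha$ be the class of $k$-graphs obtained from $\edge$ by finitely many steps $D\mapsto D\sqcup_SD$, with $S$ closed in $D$. A $k$-graph is \emph{$\alpha$-reachable} if it is a subgraph of a member of $\cD_\alpha$.
\end{definition}

Closed sets stay closed as $\alpha$ decreases, so reachability has a threshold in $\alpha$. Doubling is the usual combinatorial form of the Cauchy--Schwarz inequality, as in the reflection arguments of \cite{CL17,JS24}. The next theorem says that, under the regularity constraints, it accounts for every exponent that sums of squares can prove.

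\begin{theorem}\label{thm:doubling}
Let $0<\alpha<k-1$.
\begin{enumerate}
\item Suppose that no member of $\cF$ is $\alpha$-reachable. Then, for every $d$ and every sufficiently large constant $\kappa$,
\[
\sos_d(n,\cF)\geq\sos_d^{\alpha,\kappa}(n,\cF)\geq n^{k-\alpha}/\kappa
\]
for all large $n$. In fact, some pseudo-expectation of degree $d$ satisfies the regularity constraints together with $\ps-n^{k-\alpha}/\kappa\geq0$.
\item Suppose that some member of $\cF$ is $\alpha$-reachable. Then there is a degree $d$ such that, for every $\kappa$, there is $\varepsilon>0$ with $\sos_d^{\alpha,\kappa}(n,\cF)\leq n^{k-\alpha-\varepsilon}$ for all large $n$.
\end{enumerate}
\end{theorem}

The last sentence of (1) also excludes proofs by contradiction, in which one assumes that there are many edges and derives $-1\geq0$ in degree $d$.

\begin{lemma}\label{lem:persist}
If $S$ is closed in $D$, then every closed set of $D$ is closed in $D\sqcup_SD$. Consequently, in every member of $\cD_\alpha$, the empty set, the initial edge and each vertex of the initial edge are closed.
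\end{lemma}

\begin{proof}
Let $U$ be a vertex set of the double, and let $U_1$ and $U_2$ be its intersections with the two copies of $D$. By submodularity,
\[
\delta(U)-\delta(U_1)=\delta(U_2)-\delta(U_2\cap S)\geq\delta(U_2\cup S)-\delta(S)\geq0,
\]
and the last inequality is strict unless $U=U_1$. This gives the first claim. The three listed sets are closed in $\edge$ because $k-\alpha>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:doubling}\,(1)]
For $X\subseteq V(D)$, let $\dim_D(X):=\min_{U\supseteq X}\delta_D(U)$. This function is submodular because $\delta_D$ is. It increases by at most $1$ when a vertex is added to $X$, and it equals $\delta_D$ on closed sets. Define
\[
y(H):=\sup\{\dim_D(V(H)):\ D\in\cD_\alpha,\ H\subseteq D\},
\]
where the supremum is over all copies of $H$, and is $-\infty$ if there are none. We check that $y$ is a tropical solution of every level that meets the hypotheses of Proposition~\ref{prop:extra}.

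Condition (T2) holds by assumption. By Lemma~\ref{lem:persist}, we have $y(\varnothing)=0$ and $y(\edge)=k-\alpha$. If $H\subseteq D\in\cD_\alpha$, then the disjoint union $D\sqcup_\varnothing D$ also lies in $\cD_\alpha$, and dimensions add over its two halves. The second half contains a vertex of dimension $1$ and an edge of dimension $k-\alpha$. Hence adding an isolated vertex increases $y$ by exactly $1$, and adding a disjoint edge increases it by at least $k-\alpha$.

For (T3), let $B\cup C\subseteq D\in\cD_\alpha$ and $S=V(B)\cap V(C)$. Let $\bar S$ be an inclusion-maximal set among the minimizers of $\delta_D$ over supersets of $S$. Then $\bar S$ is closed, so $D':=D\sqcup_{\bar S}D$ lies in $\cD_\alpha$. The two copies of $B$ in $D'$ form the double $B\sqcup_TB$ with $T=V(B)\cap\bar S$. Let $U\subseteq V(D')$ contain both copies. Since $U\cap\bar S\supseteq S$, submodularity and the choice of $\bar S$ give
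\[
\delta(U\cup\bar S)\leq\delta(U)+\delta(\bar S)-\delta(U\cap\bar S)\leq\delta(U).
\]
If $U_1$ and $U_2$ are the intersections of $U\cup\bar S$ with the two copies of $D$, then
\[
\delta(U)\geq\delta(U_1)+\delta(U_2)-\delta(\bar S)\geq2\dim_D(V(B))-\dim_D(S).
\]
So $Y(B,S)\geq2\dim_D(V(B))-\dim_D(S)$, and the same holds for $C$. Adding these inequalities and using the submodularity of $\dim_D$, we get
\[
Y(B,S)+Y(C,S)\geq2\dim_D(V(B\cup C)).
\]
Taking the supremum over $D$ gives (T3).

Finally, let $J$ be an $R$-flag, let $R\subseteq V(H)$, and suppose that $H\cup J\subseteq D\in\cD_\alpha$. Choose $U\supseteq V(H)$ with $\delta_D(U)=\dim_D(V(H))$, and put $T:=U\cap V(J)\supseteq R$. The edges of $J$ that are not inside $T$ are not inside $U$, so
\[
\delta_D(U\cup V(J))\leq\delta_D(U)+\delta(J)-\delta_J(T)\leq y(H)+\beta(J,R).
\]
Thus $y(H\cup J)\leq y(H)+\beta(J,R)$. Proposition~\ref{prop:extra} now gives the required pseudo-expectation.
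\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:doubling}\,(2)]
Let $\edge=D_0,D_1,\dots,D_p$ be a sequence of doublings along closed sets such that $D_p$ contains a member of $\cF$. Take $d\geq\max\{v(D_p),2e(D_p)\}$, and suppose that the conclusion fails for some $\kappa$. By Lemma~\ref{lem:duality}, along a sequence of $n$ there are pseudo-expectations $L$ that are non-negative on $\cC_d(\cQ_d^{\alpha,\kappa})\cap A_{2d}$ and have $L(\ps)\geq n^{k-\alpha-o(1)}$. Since $\log_nN(H)\leq v(H)$, we may pass to a subsequence along which $\log_nN$ converges to a function $y$ with values in $\RR\cup\{-\infty\}$. By Lemma~\ref{lem:necessary}, $y$ is a tropical solution of level $d$, and $y(\edge)\geq\delta(\edge)$.

Suppose that $V(H)\cap V(J)=R$, that $v(J)\leq d$, and that $e(H)+e(J)\leq d$. Since $\px_H\equiv\px_H^2$, we have $L(\px_H\pg_J^R)\leq\kappa n^{\beta(J,R)}m(H)$. Every moment in the expansion of the left-hand side has degree at most $d$, and so is non-negative. Keeping only the copies of $J$ that avoid $V(H)\setminus R$, we obtain
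\begin{equation}\label{eq:upper}
y(H\cup J)\leq y(H)+\beta(J,R).
\end{equation}
If $J$ is a subgraph of some $D_i$, then the empty set is closed in $J$, so \eqref{eq:upper} with $H=\varnothing$ gives $y(J)\leq\delta(J)$.

We prove by induction that $y(D_i)=\delta(D_i)$. This holds for $i=0$. Assume it for $D=D_i$, and let $D_{i+1}=D\sqcup_SD$. Applying (T3) to $B=D$ and $C=D[S]$ yields
\[
Y(D,S)\geq2\delta(D)-\delta_D(S)=\delta(D_{i+1}).
\]
If $T\supsetneq S$, then $\beta(D,T)<\delta(D)-\delta_D(S)$ because $S$ is closed. In that case \eqref{eq:upper} gives $y(D\sqcup_TD)<\delta(D_{i+1})$. The maximum defining $Y(D,S)$ is therefore attained at $T=S$, which completes the induction. Hence $y(D_p)$ is finite, contradicting (T2).
\end{proof}

\section{Examples}\label{sec:examples}

We now apply Theorem~\ref{thm:doubling}. For $X\subseteq V(F)$, let $e_F(X)$ be the number of edges of $F$ that meet $X$. Two disjoint non-empty sets $X,X'\subseteq V(F)$ are \emph{separated} if no edge meets both.

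\begin{lemma}\label{lem:separation}
If $F$ has at least two edges and is $\alpha$-reachable, then it has separated sets $X$ and $X'$ with $\alpha e_F(X)<|X|$ and $\alpha e_F(X')<|X'|$.
\end{lemma}

\begin{proof}
In a sequence of doublings, let $D\sqcup_SD$ be the first term that contains a copy of $F$. Let $X$ and $X'$ be the vertices of this copy that lie outside $S$ in the two halves. Both sets are non-empty, since $D$ has no copy of $F$, and they are separated. Every edge of $F$ that meets $X$ lies in $S\cup X$. As $S$ is closed,
\[
0<\delta_D(S\cup X)-\delta_D(S)\leq|X|-\alpha e_F(X).
\]
The same argument applies to $X'$.
\end{proof}

\subsection{The classical exponents}
Let $K_{s_1,\dots,s_k}$ be the complete $k$-partite $k$-graph with parts of sizes $2\leq s_1\leq\dots\leq s_k$. The \emph{$1$-subdivision} of $K_t$ replaces each edge of $K_t$ by a path with two edges.

\begin{corollary}\label{cor:barriers}
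In each of the following cases, no member of $\cF$ is $\alpha$-reachable.
\begin{enumerate}
\item $\cF=\{K_{s_1,\dots,s_k}\}$ and $\alpha=1/(s_1\cdots s_{k-1})$.
\item $\cF=\{C_3,C_4,\dots,C_{2\ell+1}\}$ and $\alpha=1-1/\ell$, for $\ell\geq2$.
\item $\cF=\{Q_3\}$ and $\alpha=2/5$.
\item $\cF$ consists of the $1$-subdivision of $K_t$ and $\alpha=(t-1)/(2t-3)$, for $t\geq3$.
\end{enumerate}
Hence, for every $d$ and all large $\kappa$, both $\sos_d(n,\cF)$ and $\sos_d^{\alpha,\kappa}(n,\cF)$ are $\Omega(n^{k-\alpha})$.
\end{corollary}

\begin{proof}
Let $X$ and $X'$ be separated in $F\in\cF$. By Lemma~\ref{lem:separation}, it suffices to show that one of them, say $X$, has $e_F(X)\geq|X|/\alpha$.

(1) Vertices in different parts lie in a common edge, so $X\cup X'$ lies in one part. Each vertex of $X$ is in at least $s_1\cdots s_{k-1}$ edges, and no edge contains two of them.

(2) At least two vertices of the cycle lie outside $X\cup X'$, so the smaller set $X$ has $|X|\leq\ell-1$. It meets at least $|X|+1\geq|X|\ell/(\ell-1)$ edges.

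(3) The cube is $3$-connected, so the smaller set $X$ has $|X|\leq2$. One vertex meets three edges, and two vertices meet at least five.

(4) Let $X$ contain $a$ vertices of $K_t$ and $b$ subdividing vertices, and let $X'$ contain $a'\geq a$ vertices of $K_t$. The $aa'$ subdividing vertices that join these two groups lie outside $X$. Hence $e_F(X)\geq2b+aa'$, which is at least $2|X|\geq|X|/\alpha$ unless $a=a'=1$. In that case, the vertex of $K_t$ in $X$ has at most $\min\{b,t-2\}$ neighbours in $X$, so
\[
e_F(X)\geq2b+t-1-\min\{b,t-2\}.
\]
For $b\leq t-3$, this is at least $2(b+1)=2|X|$. For $b\geq t-2$, it equals $2b+1$, which is at least $(b+1)(2t-3)/(t-1)$.
\end{proof}

In the first three cases, the criterion locates the threshold exactly.

\begin{proposition}\label{prop:sharp}
In cases \textup{(1)--(3)} of Corollary~\ref{cor:barriers}, the $k$-graphs $K_{s_1,\dots,s_k}$, $C_{2\ell}$ and $Q_3$ are $\alpha$-reachable for every smaller positive $\alpha$.
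\end{proposition}

\begin{proof}
(1) Enlarge the parts in order, one vertex at a time, by doubling along the complement of a single vertex. That vertex has degree at most $s_1\cdots s_{k-1}<1/\alpha$, so its complement is closed.

(2) An endpoint of a path is closed, so $\cD_\alpha$ contains arbitrarily long paths. In such a path, let $S$ consist of two vertices at distance $\ell$. A set $U\supsetneq S$ that induces a disconnected graph has $\delta(U)>2$. One that induces a path has $\delta(U)\geq1+\ell(1-\alpha)>2$. So $S$ is closed, and the double along $S$ contains $C_{2\ell}$.

(3) Double an edge along an endpoint, and then the resulting path along its two leaves. This gives $C_4$. Doubling along one of its edges $uv$ gives two $4$-cycles that share $uv$. Doubling this graph along the complement of $\{u,v\}$ gives $Q_3$. The sets used are closed because $1-\alpha$, $1-2\alpha$, $2-3\alpha$ and $2-5\alpha$ are positive.
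\end{proof}

For complete $k$-partite $k$-graphs, the regularity constraints are not needed.

\begin{corollary}\label{cor:KST}
For every $d\geq s_1\cdots s_k$,
\[
\sos_d(n,K_{s_1,\dots,s_k})=\Theta\bigl(n^{k-1/(s_1\cdots s_{k-1})}\bigr).
\]
\end{corollary}

\begin{proof}
The lower bound is Corollary~\ref{cor:barriers}. For the upper bound, we run the argument of \cite{KST54,Erd64} in the tropical program. Suppose that a solution of level $d$ has $y(\edge)=k-\alpha$ with $\alpha<1/(s_1\cdots s_{k-1})$. Let $H^i$ be the complete $k$-partite $k$-graph with parts of sizes $s_1,\dots,s_i,1,\dots,1$. We show by induction that $y(H^i)\geq v(H^i)-\alpha e(H^i)$. For $i=0$ this is our assumption, and for $i=k$ it contradicts (T2).

Let $H_j$ be obtained from $H^{i-1}$ by giving its $i$th part $j$ vertices. Then $H_0$ is edgeless, so $y(H_1)-y(H_0)\geq1-\alpha e(H^{i-1})>0$. For $j+2\leq s_i$, applying (T3) to $B=H_{j+1}$ and $C=H_j$ gives
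\[
2y(H_{j+1})\leq\max\{y(H_{j+2}),y(H_{j+1})\}+y(H_j).
\]
Hence the increments $y(H_{j+1})-y(H_j)$ are positive and non-decreasing. Summing $s_i$ of them gives the claim for $H^i=H_{s_i}$.
\end{proof}

\subsection{The Conlon--Lee conjecture}
Let $F$ be a bipartite graph that contains no $K_{r,r}$ and in which all vertices on one side have degree at most $r$. Sudakov and Tomon \cite{ST20} proved that $\ex(n,F)=o(n^{2-1/r})$, using the hypergraph removal lemma. Conlon and Lee \cite{CL21} conjectured that $\ex(n,F)=O(n^{2-1/r-\varepsilon})$ for some $\varepsilon>0$.

Let $I_r$ be the incidence graph between $r+2$ points and all $r$-subsets of these points, which we call blocks. Blocks have degree $r$, and two blocks share fewer than $r$ points. So $I_r$ is a graph of the above kind.

\begin{corollary}\label{cor:CL}
Let $r\geq3$ and $\alpha=1/r$. For every $d$ and all large $\kappa$, both $\sos_d(n,I_r)$ and $\sos_d^{\alpha,\kappa}(n,I_r)$ are $\Omega(n^{2-1/r})$, although $\ex(n,I_r)=o(n^{2-1/r})$.
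\end{corollary}

\begin{proof}
Let $X$ and $X'$ be separated in $I_r$. If one of them contains no points, then it meets exactly $r$ edges per vertex. Otherwise, fix a point $u'\in X'$. Each point of $X$ lies together with $u'$ in $\binom r2\geq r$ blocks, none of which belongs to $X$. Counting these incidences and the edges at the blocks in $X$ gives $e_{I_r}(X)\geq r|X|$. Now apply Lemma~\ref{lem:separation} and Theorem~\ref{thm:doubling}.
\end{proof}

\section{An example where every degree has the wrong exponent}\label{sec:path}

In this section, $k=2$ and there are no regularity constraints. Every component of a graph without the three-edge path $P_3$ is a star or a triangle, so $\ex(n,P_3)\leq n$. A \emph{star forest} is a graph all of whose components are stars.

\begin{theorem}\label{thm:path}
If no member of $\cF$ is a star forest, then $\sos_d(n,\cF)=\Omega(n^{3/2})$ for every $d$. In particular, $\sos_d(n,P_3)=\Theta(n^{3/2})$ for every $d\geq2$.
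\end{theorem}

\begin{proof}
For a star forest $H$, let $z(H)$ be the sum over its components of $0$ for an isolated vertex, $\frac12$ for a single edge, and $1$ for a star with at least two edges. Put $y(H):=v(H)-z(H)$ for star forests, and $y(H):=-\infty$ for all other graphs. Then (T1) and (T2) hold, and $y(\edge)=3/2$.

For a star forest $H=B\cup C$, condition (T3) asks for sets $T,T'\supseteq S$ whose doubles are star forests and satisfy
\[
z(B\sqcup_TB)+|T\setminus S|+z(C\sqcup_{T'}C)+|T'\setminus S|\leq2z(H).
\]
Both sides are additive over the components of $H$, so we may assume that $H$ is connected. The case of a single vertex is trivial.

Suppose that $H$ is a star with centre $u$ and at least two edges, so that the right-hand side is $2$. If $u\in S$, take $T=T'=S$. Each double is then a star centred at $u$ together with isolated vertices, and contributes at most $1$. If $u\notin S$, say $u\in V(B)$, then $C$ is edgeless. Take $T=S\cup\{u\}$ and $T'=S$. The left-hand side is at most $1+1$.

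Suppose that $H$ is an edge, so that the right-hand side is $1$, and take $T=T'=S$. If the edge belongs to both $B$ and $C$, then both doubles equal $H$. Otherwise, one double is edgeless, and the other is an edge, a copy of $K_{1,2}$, or two disjoint edges. In every case, the left-hand side is at most $1$.

Thus $y$ is a tropical solution of every level, and Theorem~\ref{thm:main} gives the lower bound. Since $C_4$ contains $P_3$, Example~\ref{ex:C4} gives the upper bound for $P_3$.
\end{proof}

The solution $y$ has a simple meaning. Its edge count is that of a graph with degrees $\sqrt n$, while its counts of larger stars are those of a single spanning star. Each time Cauchy--Schwarz is applied, the spanning star absorbs the resulting lower bound. A combinatorial proof would treat the vertices of large degree separately, but a certificate of fixed degree cannot. For the same reason, no fixed degree proves the Bondy--Simonovits theorem for $\ell\geq3$ unless it is given constraints beyond $\cI$. This is why Section~\ref{sec:doubling} supplies them.

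\section{Summary and Discussion}\label{sec:discussion}

Our results give a way to predict the outcome of a search for a sparse flag certificate without solving a semidefinite program.
\begin{enumerate}
\item For a given degree $d$, the exponent that the search will find is the optimum of the program in Definition~\ref{def:tropical}.
\item Under the regularity constraints, some degree beats the exponent $k-\alpha$ precisely when a forbidden $k$-graph is $\alpha$-reachable.
\item Lemma~\ref{lem:separation} often rules this out by an inspection of the vertex cuts of the forbidden $k$-graphs.
\end{enumerate}

The lower bounds here concern certificates, and give no new lower bound on $\ex(n,\cF)$. They say that an improvement of the exponent for $K_{4,4}$, $C_8$ or $Q_3$ needs something beyond a fixed-degree certificate in the edge variables, even after the graph is assumed to obey all the regularity constraints. They leave room for flag certificates to improve leading constants. They also say nothing about proofs that introduce new variables or other kinds of constraints.

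The constants in our lower bounds deteriorate with $d$. Some deterioration is unavoidable in general, since $\sos_d(n,\cF)=\ex(n,\cF)$ once $d$ is large in terms of $n$, but we have not determined its rate. Two questions seem natural. Can the constant in $\sos_d(n,K_{t,t})=\Omega(n^{2-1/t})$ be taken independent of $d$? Do the exponents in Corollary~\ref{cor:barriers} survive when the degree is a small power of $n$? The near-orthogonality in Lemma~\ref{lem:dominance} appears too costly to answer either question.

\appendix
\section{Proof of Lemma~\ref{lem:weights}}\label{app:weights}

We build $\varphi_d$ from homomorphism densities in a random weighted $k$-graph. The fact that these densities distinguish non-isomorphic flags is a labeled version of an idea from \cite{ELS79}.

Let $q:=2kd$. For each multiset $a$ of $k$ elements of $[q]$, let $W_a$ be uniform on $[1,2]$, independently. For a $k$-graph $H$, let $\chi:V(H)\to[q]$ be a uniformly random map independent of $W$, and define
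\[
w(H):=\mathbb E\prod_{e\in E(H)}W_{\chi(e)},\qquad\varphi_d(H):=\log w(H)-3d\,e(H).
\]
This function is isomorphism-invariant, ignores isolated vertices, and vanishes on $\varnothing$. Also $0\leq\log w(H)\leq e(H)\log2$.

Let $B,C,S,T,T'$ be as in the lemma. Since $\varphi_d$ takes finitely many values on $k$-graphs with at most $2d$ edges, it is enough to prove the strict inequality
\begin{equation}\label{eq:goal}
2\varphi_d(B\cup C)<\varphi_d(B\sqcup_TB)+\varphi_d(C\sqcup_{T'}C).
\end{equation}
We may delete the vertices of $S$ that are isolated in both flags, and so assume that $v(B\cup C)\leq q$. The set $E_0:=E(B)\cap E(C)$ consists of edges inside $S$. Hence
\[
2e(B\cup C)-e(B\sqcup_TB)-e(C\sqcup_{T'}C)=e(B[T])+e(C[T'])-2|E_0|
\]
is a non-negative integer. If it is positive, then \eqref{eq:goal} holds because $2\log w(B\cup C)\leq4d\log2<3d$.

Suppose that it is zero. Then $B[T]$, $B[S]$, $C[T']$ and $C[S]$ all have edge set $E_0$, and we must show that $w(B\cup C)^2<w(B\sqcup_TB)\,w(C\sqcup_{T'}C)$. Put $\pi:=\prod_{e\in E_0}W_{\chi(e)}$, a positive function of $W$ and $\chi|_S$. For $S\subseteq U\subseteq T$, let
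\[
f_{B,U}:=\mathbb E\Bigl[\,\prod_{e\in E(B)\setminus E_0}W_{\chi(e)}\ \Big|\ W,\ \chi|_U\Bigr],
\]
and define $f_{C,U}$ in the same way for $S\subseteq U\subseteq T'$. Then
\[
w(B\cup C)=\mathbb E[\pi f_{B,S}f_{C,S}],\qquad w(B\sqcup_TB)=\mathbb E[\pi f_{B,T}^2]\geq\mathbb E[\pi f_{B,S}^2],
\]
where the inequality is Jensen's, applied conditionally on $W$ and $\chi|_S$. The same bound holds for $C$. By Cauchy--Schwarz, it remains to show that $f_{B,S}$ and $f_{C,S}$ are not proportional.

Suppose that they are. For each value of $\chi|_S$, both are polynomials in $W$ with non-negative coefficients, and both equal $1$ when all $W_a=1$. They are therefore equal as polynomials. Since $v(B)\leq q$, we may identify $V(B)$ with a subset of $[q]$ and take $\chi|_S$ to be the inclusion. The monomial $\prod_{e\in E(B)\setminus E_0}W_e$ occurs in $f_{B,S}$, and hence in $f_{C,S}$. So there is a map $\chi:V(C)\to[q]$ that fixes $S$ and carries $E(C)\setminus E_0$ bijectively onto $E(B)\setminus E_0$.

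Both flags are reduced. It follows that $\chi$ maps $V(C)$ into $V(B)$, and that every vertex of $B$ is in its image. Thus $v(C)\geq v(B)$, and by symmetry $v(C)=v(B)$. Then $\chi$ is an isomorphism of $S$-flags from $C$ to $B$, contrary to the hypothesis. This proves \eqref{eq:goal}. \qed

\end{document}
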